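\documentclass{amsart}

\usepackage{amssymb,amsmath}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\AGaL}{A\Gamma L}
\DeclareMathOperator{\GP}{GP}

\begin{document}

\title[Generalized Paley graphs: a short proof]{Automorphisms and identification of large generalized Paley graphs: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of Ponomarenko's results that, for $q$ large relative to~$k$, the generalized Paley graph of order $q$ and degree $(q-1)/k$ has all its automorphisms in $\AGaL(1,q)$ and has Weisfeiler--Leman dimension at most~$5$. The classification of finite simple groups and the structure theory of Schur rings are replaced by a counting argument. It is enough to assume that $q\ge k^C$ for an absolute constant~$C$.
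\end{abstract}

\maketitle

\section{Introduction}

Two questions can be asked about any graph defined in terms of a finite field: does it have automorphisms other than the obvious ones, and which invariants determine it up to isomorphism? For the Paley graphs, the first question was answered by Carlitz~\cite{Carlitz} and McConnel~\cite{McConnel}: every automorphism lies in the group $\AGaL(1,q)$ of permutations $x\mapsto ax^{p^j}+b$ of the field~$\F_q$ of characteristic~$p$. The second question for these graphs was studied in~\cite{PonSep}.

Let $M$ be a subgroup of index $k\ge 2$ in $\F_q^\times$ with $-1\in M$. In the \emph{generalized Paley graph} $X=\GP(q,\frac{q-1}{k})$, two elements of $\F_q$ are joined when their difference lies in~$M$. Lim and Praeger~\cite{LimP} asked for which $q$ and $k$ one has
\begin{equation}\label{eq:main}
\aut(X)\le\AGaL(1,q),
\end{equation}
and proved this inclusion for $k$ dividing $p-1$. Ponomarenko~\cite[Theorem~1.1]{Pon} proved it for every $k$ and all $q$ that are large enough in terms of~$k$. Our purpose is to give a simpler proof of his theorem, in the following form.

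\begin{theorem}\label{thm:aut}
There is an absolute constant $C$ such that inclusion~\eqref{eq:main} holds for every generalized Paley graph $X=\GP(q,\frac{q-1}{k})$ with $k\ge 2$ and $q\ge k^C$.
\end{theorem}

The \emph{Weisfeiler--Leman dimension} of a graph is the least $j$ such that the $j$-dimensional Weisfeiler--Leman algorithm tells this graph apart from every graph not isomorphic to it. Our argument also gives the second main result of~\cite{Pon}.

\begin{theorem}\label{thm:wl}
There is an absolute constant $C$ such that every generalized Paley graph $\GP(q,\frac{q-1}{k})$ with $k\ge 2$ and $q\ge k^C$ has Weisfeiler--Leman dimension at most~$5$.
\end{theorem}

The proofs in~\cite{Pon} pass through the normality of the circulant graph induced on~$M$. This step and its consequences rest on the structure theory of Schur rings over cyclic groups, see~\cite{EvdP}. In addition, the proof of~\eqref{eq:main} there takes from~\cite{LimP} the fact that $\aut(X)$ is an affine group, and the proof of that fact depends on the classification of finite simple groups. We use neither of these ingredients. The only deep result needed is Weil's bound for character sums, on which~\cite{Pon} also relies.

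The idea is to use many graphs on $M$ at once. By a congruence due to Schur, an automorphism of $X$ fixing $0$ preserves the relation ``$x^t$ is adjacent to~$y^t$'' on~$M$ for every $t$ coprime to~$|M|$. Color each pair $(x,y)$ by the set of small primes $t$ for which this relation holds. Then:
\begin{enumerate}
\item[(a)] any two distinct vertices of $M$ are joined in the same color to at most $q^{0.53}$ vertices (Lemma~\ref{lem:moment});
\item[(b)] consequently, $0$ and three suitable vertices of $M$ determine all the vertices of~$X$ (Lemma~\ref{lem:base}).
\end{enumerate}
Statement~(b) gives Theorem~\ref{thm:wl}. The same count shows that the obvious automorphisms form a subgroup of index at most $q^{0.6}$ in $\aut(X)$, and Theorem~\ref{thm:aut} is obtained by intersecting this subgroup with a conjugate.

From~\cite{Pon} we keep the plan of working in the neighborhood~$M$ of~$0$ and separating the remaining vertices by Weil's bound. For the Paley graphs, this neighborhood was studied by means of Schur rings in~\cite{MK}. The other devices are also known. The moment estimate behind~(a) is of the kind used by Davenport and Erd\H{o}s~\cite{DE}. The random choice in~(b) follows Babai~\cite{Babai}; for related bounds on bases, see~\cite{PV}. Walk counts were applied to random circulant graphs in~\cite{VZ}. The last step is in the spirit of Lucchini's theorem~\cite{Lucchini} that a cyclic subgroup of small index has a large core.

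Finally, we comment on the bound for~$q$. The condition in \cite[Remark~5.2]{Pon} is $\sqrt q>10(2k^2+k)2^{k^2+2k}$. Ours is polynomial in~$k$, but $C$ is large and has not been optimized, so it is an improvement only for large~$k$. A power of $k$ is necessary: for an odd prime power $r\ge 5$, the parameters $q=r^2$ and $k=(r+1)/2$ give the $r\times r$ rook's graph, for which~\eqref{eq:main} fails (see \cite[Theorem~1.2(2)]{LimP}).

\section{Graphs and counting logic}

\subsection{Notation}
In what follows, $X=\GP(q,\frac{q-1}{k})$ and $G=\aut(X)$. Adjacency is denoted by~$\sim$, and $G_{v,w,\ldots}$ is the pointwise stabilizer of the vertices $v,w,\ldots$\,. The neighborhood of $0$ is the group~$M$, of order
$$
m=\frac{q-1}{k}\ge\frac{q}{2k}.
$$
The group $G$ contains all automorphisms of the field~$\F_q$, as well as the group
$$
H=\{x\mapsto ux+y:\ u\in M,\ y\in\F_q\}
$$
of order $qm$, which acts regularly on the ordered pairs of adjacent vertices.

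We always assume that $q\ge k^C$, where $C$ is a sufficiently large absolute constant. Since $k\ge2$, this makes $q$ large, and it guarantees any fixed finite list of inequalities $Ak^B<q^\varepsilon$ with absolute constants $A,B,\varepsilon>0$. Such inequalities are used without comment.

\subsection{Counting logic}\label{ss:logic}
This subsection is needed only for Theorem~\ref{thm:wl}. The formulas of the logic $\mathsf C^j$ are built from equality and adjacency by means of Boolean connectives, the usual quantifiers, and the quantifiers ``there are exactly $i$ vertices such that''. A formula may contain at most $j$ different variables, but each of them may be quantified repeatedly. By \cite[Theorem~5.2]{CFI}, the $j$-dimensional Weisfeiler--Leman algorithm distinguishes two graphs if and only if some sentence of $\mathsf C^{j+1}$ holds in exactly one of them.

\section{Multipliers of circulant graphs}

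Let $T$ be the set of primes $t\le q^{0.02}$ that do not divide $q(q-1)$. At most $1+\log_2q$ primes divide $q(q-1)$, so Chebyshev's estimate $\pi(y)\gg y/\log y$ gives
\begin{equation}\label{eq:T}
|T|\ge q^{0.01}.
\end{equation}
For $x\in M$, put
$$
c(x)=\{t\in T:\ x^t-1\in M\}.
$$
The \emph{color} of a pair $(x,y)\in M\times M$ is the set $c(x/y)$.

Given a binary relation $E$ on $M$ and a prime $\ell$, let $E^{[\ell]}$ consist of the pairs $(x,y)$ for which the number of $E$-walks of length $\ell$ from $x$ to $y$ is not divisible by~$\ell$. The next lemma is a form of Schur's theorem on multipliers \cite[Theorem~23.9]{Wielandt}, with its usual proof.

\begin{lemma}\label{lem:schur}
For each $t\in T$, the relation $\{(x,y):\ t\in c(x/y)\}$ is obtained from the adjacency relation on $M$ by finitely many operations $E\mapsto E^{[\ell]}$. In particular, the group $G_0$ preserves the colors.
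\end{lemma}

\begin{proof}
For $R\subseteq M$, put $E(R)=\{(x,y)\in M\times M:\ x/y\in R\}$ and $R^{(e)}=\{s^e:\ s\in R\}$. The number of $E(R)$-walks of length $\ell$ from $x$ to $y$ is the coefficient of $x/y$ on the left-hand side of the congruence
$$
\Bigl(\sum_{s\in R}s\Bigr)^\ell\equiv\sum_{s\in R}s^\ell\pmod\ell,
$$
which holds in the group ring $\Z M$ for every prime~$\ell$. If $\ell\nmid m$, then the elements $s^\ell$ are pairwise distinct, and hence $E(R)^{[\ell]}=E(R^{(\ell)})$.

The adjacency relation on $M$ is $E(S)$, where $S=\{s\in M:\ s-1\in M\}$. Take a positive integer $e$ with $et\equiv1\pmod m$. Letting $\ell$ run over the prime factors of~$e$, with multiplicities, we pass from $E(S)$ to $E(S^{(e)})$. It remains to note that $S^{(e)}=\{x\in M:\ x^t\in S\}=\{x\in M:\ t\in c(x)\}$.
\end{proof}

\section{The Weil theorem}

Fix a multiplicative character $\chi$ of $\F_q$ of order~$k$, and put $\chi(0)=0$. We need Weil's bound in the following form, see \cite[Theorem~5.41]{LN}.

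\begin{theorem}\label{thm:weil}
Suppose that a nonzero polynomial $P\in\F_q[x]$ has $d$ distinct roots in the algebraic closure $\overline{\F}_q$, and that the multiplicity of some root is not divisible by~$k$. Then $|\sum_{x\in\F_q}\chi(P(x))|\le(d-1)\sqrt q$.
\end{theorem}

The function $\sigma=\chi+\chi^2+\cdots+\chi^{k-1}$ equals $k-1$ on~$M$, vanishes at~$0$, and equals $-1$ elsewhere. Therefore, for nonzero $x$ and $y$,
\begin{equation}\label{eq:agree}
\sigma(x)\sigma(y)\ge1\quad\text{if both or neither of $x,y$ lie in $M$.}
\end{equation}

\begin{lemma}\label{lem:weil}
Let $P_1,\ldots,P_j\in\F_q[x]$ be nonzero polynomials whose product has degree at most $d$ and has a simple root in~$\overline{\F}_q$. Then
$$
\Bigl|\sum_{x\in\F_q}\sigma(P_1(x))\cdots\sigma(P_j(x))\Bigr|\le k^jd\sqrt q.
$$
\end{lemma}

\begin{proof}
Expand the product, and apply Theorem~\ref{thm:weil} to each of the polynomials $P_1^{e_1}\cdots P_j^{e_j}$ with $1\le e_1,\ldots,e_j\le k-1$.
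\end{proof}

\section{Distinguishing vertices by colors}

\begin{lemma}\label{lem:moment}
If $u\in M$ and $u\ne1$, then the set $Z_u=\{x\in M:\ c(ux)=c(x)\}$ has at most $q^{-0.47}m$ elements.
\end{lemma}

\begin{proof}
For $t\in T$, put $Y_t(x)=\sigma(x^t-1)\,\sigma((ux)^t-1)$. If $x\in Z_u\setminus\{1,u^{-1}\}$, then both arguments of $\sigma$ are nonzero because $t\nmid q-1$, and so $Y_t(x)\ge1$ by~\eqref{eq:agree}. Hence
\begin{equation}\label{eq:moment}
(|Z_u|-2)\,|T|^{100}\le\sum_{x\in\F_q}\Bigl(\sum_{t\in T}Y_t(x)\Bigr)^{100}
=\sum_{t_1,\ldots,t_{100}\in T}\ \sum_{x\in\F_q}Y_{t_1}(x)\cdots Y_{t_{100}}(x).
\end{equation}

Suppose that some prime $t$ occurs exactly once in the tuple $(t_1,\ldots,t_{100})$. Since $t\ne p$, there is $\zeta\in\overline{\F}_q^{\,\times}$ of order~$t$. It is a simple root of $x^t-1$, and it is not a root of $x^{t_i}-1$ for $t_i\ne t$. Nor is it a root of any $(ux)^{t_i}-1$: the order of $u$ is greater than~$1$ and coprime to~$t$, so the order of $u\zeta$ is composite. By Lemma~\ref{lem:weil}, the tuple contributes at most $k^{200}\cdot200q^{0.02}\cdot\sqrt q$ to the right-hand side of~\eqref{eq:moment}.

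Every other tuple has at most $50$ distinct entries. There are at most $50^{100}|T|^{50}$ such tuples, and each contributes at most $k^{200}q$. Dividing~\eqref{eq:moment} by $|T|^{100}$ and using~\eqref{eq:T}, we obtain
\[
|Z_u|\le2+k^{200}\bigl(200q^{0.52}+50^{100}q^{0.5}\bigr)\le\frac{q^{0.53}}{2k}\le q^{-0.47}m.\qedhere
\]
\end{proof}

Given $\alpha_1,\alpha_2,\alpha_3\in M$, not necessarily distinct, we put
$$
[x]_j=\{y\in M:\ c(y/\alpha_i)=c(x/\alpha_i)\text{ for all }i\le j\}\qquad(x\in M,\ j=1,2,3).
$$
Let $U$ be the set of all $x\in M$ with $[x]_3=\{x\}$.

\begin{lemma}\label{lem:base}
The vertices $\alpha_1,\alpha_2,\alpha_3$ can be chosen so that
\begin{enumerate}
\item[\rm(1)] $|[\alpha_2]_1|\cdot|[\alpha_3]_2|\le q^{0.6}$,
\item[\rm(2)] distinct vertices of $X$ have distinct sets of neighbors in~$U$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $\alpha_1,\alpha_2,\alpha_3\in M$ uniformly and independently. For fixed $x,u\in M$, we have $ux\in[x]_j$ if and only if $x/\alpha_i\in Z_u$ for all $i\le j$. By Lemma~\ref{lem:moment}, the expectation of $|[x]_j|-1$ is
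$$
\sum_{u\in M\setminus\{1\}}\bigl(|Z_u|/m\bigr)^j\le q^{1-0.47j}.
$$
This applies also to $x=\alpha_{j+1}$ for $j=1,2$, because $\alpha_{j+1}$ is independent of $\alpha_1,\ldots,\alpha_j$. For $j=3$, we sum over all $x\in M$. Thus the nonnegative random variables
$$
|[\alpha_2]_1|-1,\qquad|[\alpha_3]_2|-1,\qquad|M\setminus U|
$$
have expectations at most $q^{0.53}$, $q^{0.06}$, and $q^{0.59}$, respectively. By Markov's inequality, each of them exceeds four times its bound with probability at most~$1/4$. Fix a choice for which none does. Then the product in~(1) is at most $25q^{0.59}\le q^{0.6}$.

To prove (2), suppose that vertices $v\ne w$ have the same neighbors in~$U$, and put
$$
\Sigma=\sum_{x\in M}\sigma(x-v)\,\sigma(x-w).
$$
Every term is at least $1-k$, and the terms with $x\in U\setminus\{v,w\}$ are at least~$1$ by~\eqref{eq:agree}. Hence $\Sigma\ge m-k(4q^{0.59}+2)\ge q/(4k)$. On the other hand, the polynomial $(y^k-v)(y^k-w)$ has a simple root, since $p\nmid k$ and one of $v,w$ is nonzero. So Lemma~\ref{lem:weil} gives
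$$
k\Sigma+\sigma(-v)\sigma(-w)=\sum_{y\in\F_q}\sigma(y^k-v)\,\sigma(y^k-w)\le2k^3\sqrt q.
$$
Thus $\Sigma\le2k^2\sqrt q+1<q/(4k)$, a contradiction.
\end{proof}

\section{Proofs of the theorems}

\subsection{Preliminaries}
Fix $\alpha_1,\alpha_2,\alpha_3$ as in Lemma~\ref{lem:base}, and put $n=|G:H|$.

\begin{lemma}\label{lem:index}
We have $n\le q^{0.6}$.
\end{lemma}

\begin{proof}
Since $H$ is regular on the ordered pairs of adjacent vertices, $n=|G_{0,\alpha_1}|$. By Lemma~\ref{lem:schur}, the orbit of $x\in M$ under $G_{0,\alpha_1,\ldots,\alpha_j}$ lies in~$[x]_j$. It follows that
$$
n\le|[\alpha_2]_1|\cdot|[\alpha_3]_2|\cdot|G_{0,\alpha_1,\alpha_2,\alpha_3}|,
$$
and that the last group fixes $U$ pointwise. This group is therefore trivial by Lemma~\ref{lem:base}(2), and Lemma~\ref{lem:base}(1) gives the bound.
\end{proof}

The next lemma deals with maps that are linear over a subfield of index~$2$.

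\begin{lemma}\label{lem:quadratic}
Let $q=r^2$, and write $\bar x=x^r$. If the map $f(x)=ax+b\bar x$ with $a,b\in\F_q$ belongs to~$G$, then $ab=0$.
\end{lemma}

\begin{proof}
Put $N(x)=x\bar x$. The group $W=\{\bar u/u:\ u\in M\}$ consists of elements of norm~$1$ and has order $s\ge m/(r-1)>\sqrt q/k$.

For an element of $G$ of the form $g(x)=a'x+b'\bar x$ with $b'\ne0$, put $\mu(g)=a'/b'$. Two such elements in the same coset $Hg$ differ by a scalar factor, so $\mu$ takes at most $n$ values. Replacing $g(x)$ by $g(ux)$, $u\in M$, multiplies $\mu(g)$ by~$u/\bar u$. Hence the nonzero values of $\mu$ form a union of cosets of~$W$, and $N(\mu(g))$ takes at most $n/s+1$ values.

Assume that $ab\ne0$, and put $\delta=N(a)-N(b)$. Then $\bar af(x)-b\overline{f(x)}=\delta x$. As $f$ is bijective and the map $y\mapsto\bar ay-b\bar y$ is nonzero, we have $\delta\ne0$ and $f^{-1}(y)=(\bar ay-b\bar y)/\delta$. Take $u\in M$ with $w=\bar u/u\ne1$. The map $g(x)=f^{-1}(uf(x))$ lies in~$G$, and
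$$
\delta\,g(x)=\bigl(N(a)u-N(b)\bar u\bigr)x+\bar ab\,(u-\bar u)\,\bar x.
$$
Since $\bar w=w^{-1}$, this yields
$$
\mu(g)=\frac{N(a)-N(b)w}{\bar ab\,(1-w)},\qquad
N(\mu(g))=1+\frac{\delta^2}{N(ab)\,(2-w-w^{-1})}.
$$
The last expression determines $w$ up to inversion, so it takes at least $(s-1)/2$ values. Thus $n\ge s(s-3)/2>q^{0.6}$, contrary to Lemma~\ref{lem:index}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:aut}}
Let $f\in G$. Composing $f$ with an element of~$H$, we may assume that $f(0)=0$ and $f(1)=1$. By Lemma~\ref{lem:index}, the group $L=H\cap f^{-1}Hf$ satisfies
$$
|L|\ge\frac{|H|^2}{|G|}=\frac{qm}{n}>q^{4/3}.
$$
Let $K\le M$ be the group of slopes $u$ of the maps $x\mapsto ux+y$ in~$L$, and let $V$ be the group of all $y$ for which $x\mapsto x+y$ lies in~$L$. Then $|L|=|K|\,|V|$. The additive span of $K$ is a subfield $\F_r$ of~$\F_q$. Conjugation in $L$ shows that $KV=V$, so $V$ is an $\F_r$-subspace of~$\F_q$, and
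$$
r\,|V|>|L|>q^{4/3}.
$$
A proper $\F_r$-subspace has at most $q/r$ elements. Hence $V=\F_q$ and $r>q^{1/3}$; in particular, $q=r$ or $q=r^2$.

Thus $L$ contains all translations, and therefore also the maps $x\mapsto ux$ with $u\in K$. Conjugation by $f$ takes $L$ into~$H$. In the group $H$, the nontrivial translations are exactly the elements without fixed points, and the maps $x\mapsto ux$ are exactly the elements fixing~$0$. So $f(x+y)=f(x)+y'$ and $f(ux)=u'f(x)$, where $y'$ and $u'$ do not depend on~$x$. Substituting $x=0$ and $x=1$, respectively, we get
$$
f(x+y)=f(x)+f(y),\qquad f(ux)=f(u)f(x)\qquad(x,y\in\F_q,\ u\in K).
$$
By the first identity, the second one extends to all $u\in\F_r$. In particular, the restriction of $f$ to $\F_r$ is a field embedding, and so it agrees with an automorphism of the field~$\F_q$. Composing $f$ with the inverse of that automorphism, we may assume that $f$ is $\F_r$-linear.

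If $q=r$, then $f$ is now the identity. If $q=r^2$, then $f(x)=ax+bx^r$ for some $a,b\in\F_q$, and $ab=0$ by Lemma~\ref{lem:quadratic}. In both cases, $f\in\AGaL(1,q)$.\qed

\subsection{Proof of Theorem~\ref{thm:wl}}
By Subsection~\ref{ss:logic}, it suffices to find a sentence of $\mathsf C^6$ that determines $X$ up to isomorphism.

Call a relation $E\subseteq M\times M$ \emph{definable} if there is a formula $\varphi(z_0,x,y)$ of $\mathsf C^4$ which, for $z_0=0$, holds in $X$ exactly when $(x,y)\in E$. The adjacency relation on $M$ is definable. If $E$ is definable, then so is the relation ``there are exactly $i$ $E$-walks of length $j$ from $x$ to $y$'', by induction on~$j$. Indeed, the number of walks of length $j+1$ equals $\sum_i in_i$, where $n_i$ is the number of vertices $x'$ such that $(x,x')\in E$ and there are exactly $i$ walks of length $j$ from $x'$ to~$y$. Only finitely many sequences $(n_i)$ occur in~$X$, and each of them is described by counting quantifiers over the fourth variable~$x'$, after permuting the names $x,y,x'$ in the formulas already constructed. Hence $E^{[\ell]}$ is definable. By Lemma~\ref{lem:schur}, so is the set of pairs of any given color.

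We now use the six variables $z_0,z_1,z_2,z_3,x,y$. For each vertex~$v$, we construct a formula $\theta_v(x)$ with parameters $z_0,\ldots,z_3$ which holds in $X$ exactly for $x=v$ when the parameters take the values $0,\alpha_1,\alpha_2,\alpha_3$. If $v\in U$, then $\theta_v(x)$ says that the pair $(x,z_i)$ has color $c(v/\alpha_i)$ for $i=1,2,3$; here $y$ serves as the fourth variable. Let $\theta_v(y)$ denote the result of interchanging $x$ and $y$ throughout~$\theta_v(x)$. If $v\notin U$, then $\theta_v(x)$ is the conjunction, over all $w\in U$, of the formula
$$
\exists y\,\bigl(\theta_w(y)\wedge x\sim y\bigr)
$$
or of its negation, according as $v\sim w$ or not. It has the required property by Lemma~\ref{lem:base}(2).

Consider the sentence of $\mathsf C^6$ asserting that there exist $z_0,\ldots,z_3$ such that each $\theta_v$ holds for exactly one vertex, each vertex satisfies exactly one~$\theta_v$, and
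$$
\forall x\,\forall y\ \Bigl(x\sim y\ \leftrightarrow\bigvee_{(v,w):\ v\sim w}\bigl(\theta_v(x)\wedge\theta_w(y)\bigr)\Bigr).
$$
This sentence holds in~$X$. If it holds in a graph $X'$, then sending each $v$ to the vertex of $X'$ that satisfies $\theta_v$ is an isomorphism from $X$ onto~$X'$.\qed

\begin{thebibliography}{99}

\bibitem{Babai}
L.~Babai, \emph{On the order of uniprimitive permutation groups}, Ann. of Math. (2) \textbf{113} (1981), 553--568.

\bibitem{CFI}
J.-Y.~Cai, M.~F\"urer, and N.~Immerman, \emph{An optimal lower bound on the number of variables for graph identification}, Combinatorica \textbf{12} (1992), 389--410.

\bibitem{Carlitz}
L.~Carlitz, \emph{A theorem on permutations in a finite field}, Proc. Amer. Math. Soc. \textbf{11} (1960), 456--459.

\bibitem{DE}
H.~Davenport and P.~Erd\H{o}s, \emph{The distribution of quadratic and higher residues}, Publ. Math. Debrecen \textbf{2} (1952), 252--265.

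\bibitem{EvdP}
S.~Evdokimov and I.~Ponomarenko, \emph{Characterization of cyclotomic schemes and normal Schur rings over a cyclic group}, St. Petersburg Math. J. \textbf{14} (2003), 189--221.

\bibitem{LN}
R.~Lidl and H.~Niederreiter, \emph{Finite Fields}, 2nd ed., Cambridge University Press, 1997.

\bibitem{LimP}
T.~K.~Lim and C.~E.~Praeger, \emph{On generalized Paley graphs and their automorphism groups}, Michigan Math. J. \textbf{58} (2009), 293--308.

\bibitem{Lucchini}
A.~Lucchini, \emph{On the order of transitive permutation groups with cyclic point-stabilizer}, Atti Accad. Naz. Lincei Rend. Lincei (9) Mat. Appl. \textbf{9} (1998), 241--243.

\bibitem{McConnel}
R.~McConnel, \emph{Pseudo-ordered polynomials over a finite field}, Acta Arith. \textbf{8} (1963), 127--151.

\bibitem{MK}
M.~Muzychuk and I.~Kov\'acs, \emph{A solution of a problem of A.~E.~Brouwer}, Des. Codes Cryptogr. \textbf{34} (2005), 249--264.

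\bibitem{PonSep}
I.~Ponomarenko, \emph{On the separability of cyclotomic schemes over finite field}, arXiv:2006.13592 (2020).

\bibitem{Pon}
I.~Ponomarenko, \emph{The automorphism groups and identification of some Generalized Paley Graphs}, arXiv:2511.18304 (2025).

\bibitem{PV}
I.~Ponomarenko and A.~Vasil'ev, \emph{Cartan coherent configurations}, arXiv:1602.07132 (2016).

\bibitem{VZ}
O.~Verbitsky and M.~Zhukovskii, \emph{Canonization of a random circulant graph by counting walks}, arXiv:2310.05788 (2023).

\bibitem{Wielandt}
H.~Wielandt, \emph{Finite Permutation Groups}, Academic Press, New York, 1964.

\end{thebibliography}

\end{document}
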